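\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf \Large A short proof of the heavy-tail asymptotics for the busy period in a Generalised Jackson Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a stable Generalised Jackson Network whose inter-arrival times are unbounded and whose heaviest service time tails are intermediate regularly varying. Foss, Miyazawa and Yuan found the exact tail asymptotics for the length $B$ of its busy period.

We give a short self-contained proof of their theorem under the same assumptions, with the coefficients in closed form. It rests on one sample-path lemma, which keeps the work left at each station below a straight line. This lemma gives the finiteness of the mean busy period, the Principle of a Single Big Jump, and the sharp upper bound on the effect of that jump.
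\end{abstract}

\begin{quotation}
\noindent {\bf Keywords:} Generalised Jackson Network, Busy Period, Tail Asymptotics, Intermediate Regular Variation, Principle of a Single Big Jump, Linear Barrier

\vspace{1mm}
\noindent\textit{MSC (2020):} 60K25, 60F10, 60K20
\end{quotation}
\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

The busy period is one of the classical objects of queueing theory, see e.g.\ Prabhu's monograph \cite{Prabhu}. We are concerned with the probability that a busy period of a network is very long.

With light-tailed service times, rare events in networks have a large literature (see e.g.\ \cite{Miyazawa} and references therein). With heavy tails, most results on the busy period concern a single server. They cover regularly and intermediate regularly varying service times \cite{dMT,Zwart,FM} and square-root insensitive ones \cite{JM}. For Generalised Jackson Networks (GJNs), the tail of the stationary maximal dater was studied in \cite{BF04,BFL}. Recall that a distribution $G$ is {\it intermediate regularly varying}, $G\in{\cal IRV}$, if its tail $\ol G=1-G$ is positive and
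\begin{align}\label{eq:IRV}
\lim_{y\downarrow 1}\liminf_{x\to\infty}\frac{\ol G(yx)}{\ol G(x)}=1 .
\end{align}

The tail of the busy period of a GJN in the ${\cal IRV}$ case was found by Foss, Miyazawa and Yuan \cite{FMY}, and theirs is the only proof we know of. It bounds the busy period by a random sum of busy periods of an auxiliary single-server queue, built from the saturation results of \cite{BF94}. To this sum it applies the single-server theorem \cite{Zwart,FM} and the asymptotics of randomly stopped sums \cite{DFK}. The effect of the big jump is then found from the fluid limit theorem of \cite{Dai}, with further estimates for passing from an empty fluid network to an empty real one.

In this paper, we prove the same theorem using none of these results. The only limit theorems we need for random sequences are the strong law of large numbers (SLLN) and the ergodic theorem. The main step is to look backwards from an arrival epoch and to keep the work left at each station below a straight line. This comparison remains valid until a stationary amount of work is left, so it shows directly that the real network empties. A recursion between two scales then rules out long busy periods without a big jump.

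Several ingredients have earlier sources. The decomposition into blocks and the properties in Lemma \ref{lem:path} go back to Baccelli and Foss \cite{BF94}. The linear barrier is a sample-path version of the comparison arguments for reflected and fluid networks in \cite{HR,CM}, and rates that satisfy the traffic equations with strict inequality are familiar from stability proofs such as \cite{CTK}. Looking backwards is Loynes' idea \cite{Loynes}; see \cite{Puh} for a recent backward bound in GJNs. The two-scale recursion is a ``good-$\lambda$'' inequality in the style of \cite{BG}. Finally, maxima over stations like the one in \eqref{eq:tau} below already govern the fluid limit of the maximal dater \cite{BFL,Lelarge}, and we claim no novelty for that formula.

Section \ref{sec:main} describes the model and states Theorem \ref{th:main}. Section \ref{sec:aux} collects auxiliary properties and outlines the proof. The barrier lemma is proved in Section \ref{sec:upper}, and the need for a big jump in Section \ref{sec:psbj}. Section \ref{sec:completion} completes the proof and treats a two-station example, and Section \ref{sec:general} comments on other tails. Appendix \ref{app:IRV} records two consequences of \eqref{eq:IRV}, and Appendix \ref{app:fluid} checks that our coefficients are those of \cite{FMY}.

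{\bf Notation.} We put $[K]=\{1,\ldots,K\}$. Vectors are rows, and inequalities between them hold in every coordinate. As $x\to\infty$, $f(x)\sim g(x)$ means $f(x)/g(x)\to1$. For events, $A(x)\simeq A'(x)$ means that their symmetric difference has probability $o(\PP(A(x)))$.

\section{Description of the model and the main result}
\label{sec:main}

The network has $K$ single-server stations, each serving in order of arrival, and is initially empty. Customer $n\ge1$ arrives at time $T_n=t_1+\ldots+t_n$, where the $t_n\ge 0$ are i.i.d.\ with mean $a\in(0,\infty)$, and $T_0=0$. It enters at station $k$ with probability $p_{0,k}$, where $\sum_{k\in[K]}p_{0,k}=1$. The $i$'th service at station $k$ lasts $\sigma_{k,i}\ge0$, which has distribution $F_k$ and mean $b_k\in(0,\infty)$. After it, the customer moves to station $j$ with probability $p_{k,j}$, or leaves with the remaining probability. We call the outcome of an entry or routing decision a {\it link}. All inter-arrival times, service times and links are independent.

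Let $N_k$ be the number of visits of a customer to station $k$. We assume that every station can be reached and that every customer leaves a.s. Then, with $P=(p_{k,j})_{k,j\in[K]}$, the matrix $\Gamma=(g_{k,j})=(I-P)^{-1}=\sum_{r\ge0}P^r$ is finite. Put
\begin{align*}
\alpha_j=p_{0,j}/a,\qquad \lambda=\alpha\Gamma,\qquad \rho_j=b_j\lambda_j ,
\end{align*}
so that $\lambda_j=\EE N_j/a>0$. We assume stability and unbounded inter-arrival times:
\begin{align}
&a>\max_{k}b_k\EE N_k,\quad\text{that is,}\quad \rho_k<1\ \text{ for all } k, \label{eq:stab}\\
&\PP(t_1>x)>0\quad\text{for all }x>0. \label{eq:unb}
\end{align}

{\bf Heavy-tail assumptions.} For some $G\in{\cal IRV}$ and constants $c_k\ge0$, not all zero,
\begin{align}\label{eq:hta}
\ol F_k(x)/\ol G(x)\to c_k\quad\text{as }x\to\infty,\qquad k\in[K].
\end{align}

Let $\nu$ be the least $n$ such that customers $1,\ldots,n$ all leave before $T_{n+1}$. The {\it first busy period} starts at $T_1$ and ends at the last of these $\nu$ departures. Let $B$ be its length and $M_k$ the number of services at station $k$ within it. Define
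\begin{align}\label{eq:tau}
z_{k,j}=\lambda_k\frac{g_{k,j}}{g_{k,k}},\qquad
\tau_k=1+\max_{j\in[K]}\frac{b_jz_{k,j}}{1-\rho_j},\qquad u_k=\frac1{\tau_k}.
\end{align}

\begin{theorem}\label{th:main}
If \eqref{eq:stab}, \eqref{eq:unb} and \eqref{eq:hta} hold, then $\EE\nu<\infty$ and, as $x\to\infty$,
\begin{align}\label{eq:main}
\PP(B>x)\sim\EE\nu\sum_{k=1}^Kc_k\,\EE N_k\,\ol G(u_kx).
\end{align}
Moreover, $\{B>x\}\simeq U(x):=\{\sigma_{k,i}>u_kx\text{ for some }k\in[K]\text{ and }i\le M_k\}$.
\end{theorem}

\begin{remark}
In \cite{FMY}, $1/u_k$ is the time at which a certain fluid network drains, and it is computed by an algorithm. Appendix \ref{app:fluid} shows that this time equals $\tau_k$. Thus \eqref{eq:main} is Theorem 2.1 of \cite{FMY}.
\end{remark}

\section{Auxiliary constructions and properties, and the scheme of the proof of Theorem \ref{th:main}}
\label{sec:aux}

\subsection{Tickets and blocks}
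\label{sec:blocks}

{\it Ticket} $(k,i)$ consists of $\sigma_{k,i}$ and the link used after that service. Station $k$ works through its tickets in the order $i=1,2,\ldots$

Ignoring time for a moment, send the customers through the network one by one. Customer 1 follows its entry link, takes the first unused ticket of the station it reaches, follows the link on that ticket, and so on until it leaves. Customer 2 then does the same with the remaining tickets, etc. {\it Block} $n$ consists of the entry link of customer $n$ and the tickets it takes. (In the real network, these tickets may be used by other customers.) By construction,
\begin{align}\label{eq:bal}
\text{each block has as many links to station $j$ as tickets of station $j$.}
\end{align}

This procedure arranges all tickets in one {\it reading order}, determined by the links alone. Given what was read before, each new ticket is a fresh sample from the ticket distribution of its station. Hence the pairs $X_n=(t_n,\text{block }n)$ are i.i.d. By Wald's identity, a block has on average $a\lambda_j$ tickets of station $j$, their mean total service time is $a\rho_j$, and on average $a\lambda_jp_{j,\ell}$ of them link to $\ell$.

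Let $S_n^j$ be the total service time of the station-$j$ tickets in blocks $1,\ldots,n$, and let $S_n=\sum_jS_n^j$. By the SLLN,
\begin{align}\label{eq:slln}
T_n/n\to a\quad\text{and}\quad S_n^j/T_n\to\rho_j\quad\text{a.s.}
\end{align}

\subsection{Sample-path properties}

Return to the real network. It will be convenient to allow a server to {\it pause}, that is, to do no work during a bounded time interval. There are no pauses unless we say so. Simultaneous events are taken in their causal order, and the state at time $t$ is the state after all events at $t$. Let $e_n$ be the time at which the last ticket of blocks $1,\ldots,n$ is completed.

\begin{lemma}\label{lem:path}
With or without pauses, the following hold.
\begin{itemize}
\item[(a)] Before time $T_{n+1}$, only tickets of blocks $1,\ldots,n$ are started.
\item[(b)] If $T_n\le t<e_n$, then at time $t$ some station is non-empty and its current ticket belongs to blocks $1,\ldots,n$.
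\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the first ticket outside these blocks to be started is started at station $j$, before $T_{n+1}$. Then $j$ has received more customers than it has tickets in these blocks. All of them came along links of these blocks, which contradicts \eqref{eq:bal}.

(b) Let $(j,i)$ be the first ticket in the reading order that is incomplete at time $t$. It belongs to blocks $1,\ldots,n$. All links read before it have been followed, and $i$ of them lead to $j$. So station $j$ has had at least $i$ arrivals and exactly $i-1$ departures.
\end{proof}

By the lemma and \eqref{eq:bal}, $e_n\ge T_n$, and the network is empty at a time $t\in[T_n,T_{n+1})$ if and only if $t\ge e_n$. Therefore
\begin{align*}
\nu=\min\{n\ge1: e_n<T_{n+1}\},\qquad B=e_\nu-T_1,
\end{align*}
and the first busy period uses exactly the tickets of blocks $1,\ldots,\nu$. Without pauses, some server works at every moment of it, so $B\le S_\nu$. By (b), if no server pauses from time $T_n$ on, then
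\begin{align}\label{eq:drain}
e_n\le T_n+(\text{work left at time $T_n$ on blocks }1,\ldots,n).
\end{align}

By (a), the event $\{\nu\ge n\}$ is determined by $t_1,\ldots,t_n$ and blocks $1,\ldots,n-1$. The number $n$ of the block containing ticket $(k,i)$ depends only on the links, and $M_k\ge i$ means $\nu\ge n$. Hence, using Wald's identity for the second statement,
\begin{align}\label{eq:wald}
\{M_k\ge i\}\text{ does not depend on }\sigma_{k,i},\qquad\text{and}\qquad \EE M_k=\EE\nu\,\EE N_k .
\end{align}

\subsection{Admissible rates}

Call a vector $w$ {\it admissible} if
\begin{align*}
w>\alpha+wP\qquad\text{and}\qquad b_jw_j<1\ \text{ for all }j .
\end{align*}
Then $w>\lambda$, since $w-\lambda=(w-\alpha-wP)\Gamma$. The next lemma characterises $\tau_k$ from both sides.

\begin{lemma}\label{lem:rates}
Let $k\in[K]$.
\begin{itemize}
\item[(a)] For each $\theta>\tau_k$, there is an admissible $w$ with $w_k(\theta-1)>\lambda_k\theta$.
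\item[(b)] Suppose that a number $\theta$ and a vector $d$ satisfy $d_k=0$, $d\le\alpha+dP$ and $b_j(\lambda_j\theta-d_j)\le\theta-1$ for all $j$. Then $\theta\ge\tau_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $w_j=\lambda_j+z_{k,j}/(\theta-1)+\varepsilon\sum_\ell g_{\ell,j}$ with $\varepsilon>0$. Since $(z_{k,j})_j$ is a positive multiple of a row of $\Gamma$, each coordinate of $w(I-P)-\alpha$ is at least $\varepsilon$. Since $\theta>\tau_k$, we have $b_jw_j<1$ for small $\varepsilon$. The last inequality follows from $z_{k,k}=\lambda_k$.

(b) Put $h=\alpha+dP-d\ge0$, so that $\lambda-d=h\Gamma$. A customer starting from $\ell$ visits $k$ with probability $g_{\ell,k}/g_{k,k}$. Counting only its visits to $j$ from then on gives $g_{\ell,j}\ge g_{\ell,k}\,g_{k,j}/g_{k,k}$. Hence
\begin{align*}
\lambda_j-d_j\ge(\lambda_k-d_k)\,g_{k,j}/g_{k,k}=z_{k,j}.
\end{align*}
The last assumption now gives $(1-\rho_j)(\theta-1)\ge b_j(\lambda_j-d_j)\ge b_jz_{k,j}$ for all $j$.
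\end{proof}

\subsection{The scheme of the proof of Theorem \ref{th:main}}

Lemma \ref{lem:barrier} says that the network empties after any ``good'' arrival that comes late enough. Good arrivals have positive density, so $\EE\nu<\infty$. We apply the lemma twice more. In Proposition \ref{pro:jump}, it shows that a long busy period needs a service time of comparable length. In Proposition \ref{pro:effect}, it shows, together with a balance of work, that a service of length $y$ at station $k$ produces a busy period of length $(\tau_k+o(1))y$. Dominated convergence then gives the theorem.

\section{Upper bound for the first busy period length}
\label{sec:upper}

\subsection{Good indices}

Fix an admissible $w$ and put $\gamma_j=b_jw_j\in(\rho_j,1)$. Extend $\{X_n\}$ to an i.i.d.\ sequence indexed by all integers.

Let $-\infty\le m<n$, and consider only the blocks $r$ with $m<r\le n$. Given $u\ge0$, {\it mark}
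\begin{itemize}
\item the entry link of block $r$, if $t_{r+1}+\ldots+t_n\le u$;
\item the link on a ticket of station $\ell$, if the later tickets of station $\ell$ in these blocks have total service time at most $\gamma_\ell u$.
\end{itemize}
Let $L_j(u)$ be the number of marked links to $j$. Let $f_j(u)$ be the total service time of the last $L_j(u)$ tickets of station $j$ in these blocks. Put
\begin{align*}
\xi_{m,n}=\sup\{u\ge0: f_j(u)\ge\gamma_ju\text{ for some }j\}.
\end{align*}
We call $n$ {\it $m$-good} if $t_{n+1}>K\xi_{m,n}$. This property depends only on $X_{m+1},\ldots,X_{n+1}$.

\begin{lemma}\label{lem:good}
There is $q>0$ such that, a.s., the set of $0$-good indices contains a set of density $q$. In particular, the ratio of consecutive $0$-good indices tends to $1$.
\end{lemma}

\begin{proof}
Take $m=-\infty$ and apply the SLLN to $X_n,X_{n-1},\ldots$, with the means given in Section \ref{sec:blocks}. As $u\to\infty$, there are $\alpha_ju+o(u)$ marked entry links to $j$. There are $w_\ell u+o(u)$ marked links on tickets of station $\ell$, of which $w_\ell p_{\ell,j}u+o(u)$ lead to $j$. Therefore
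\begin{align*}
f_j(u)/u\to b_j(\alpha+wP)_j<\gamma_j\quad\text{a.s.},
\end{align*}
and $\xi_{-\infty,n}<\infty$ a.s. This variable is independent of $t_{n+1}$, so \eqref{eq:unb} gives $q:=\PP(t_{n+1}>K\xi_{-\infty,n})>0$. By the ergodic theorem, the indices $n\ge 1$ with $t_{n+1}>K\xi_{-\infty,n}$ have density $q$. They are $0$-good, since adding earlier blocks can only increase the functions $f_j$.
\end{proof}

\subsection{The linear barrier}

\begin{lemma}\label{lem:barrier}
Let $0\le m<n$, where $n$ is $m$-good, and let blocks $1,\ldots,m$ be complete by a time $s\ge T_m$. Suppose that, for each $j$, there is $s_j\ge s$ such that server $j$ does not pause from time $s_j$ on and
\begin{align}\label{eq:cond}
S_n^j-S_m^j\le\gamma_j(T_n-s_j).
\end{align}
Then $e_n<T_{n+1}$. In particular, $\nu\le n$.
\end{lemma}

\begin{proof}
Let $W_j(t)$ be the work left at time $t$ on the station-$j$ tickets of blocks $1,\ldots,n$. It is continuous and non-increasing in $t$. By \eqref{eq:cond}, $s_j\le T_n$, and
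\begin{align}\label{eq:barrier}
W_j(t)\le\gamma_j(T_n-t)
\end{align}
for $s\le t\le s_j$. Let $t^*$ be the last time in $[s,T_n]$ at which \eqref{eq:barrier} holds for all $j$, and put $u=T_n-t^*$.

Suppose that $u>\xi_{m,n}$. We show that, for each $j$, \eqref{eq:barrier} persists for a while after $t^*$. This is already known if $t^*<s_j$, so let $t^*\ge s_j$.
\begin{itemize}
\item If station $j$ is non-empty at $t^*$, then by Lemma \ref{lem:path}(a) it is working on blocks $1,\ldots,n$. So $W_j$ decreases for a while at rate $1>\gamma_j$.
\item If station $j$ is empty at $t^*$, its arrivals and departures so far are equal in number. By \eqref{eq:bal} and Lemma \ref{lem:path}(a), blocks $1,\ldots,n$ then contain as many incomplete station-$j$ tickets as links to $j$ not yet followed. Each such link is either the entry link of a customer arriving after $t^*$, or lies on an incomplete ticket of some station $\ell$, where $W_\ell(t^*)\le\gamma_\ell u$. In both cases it belongs to blocks $m+1,\ldots,n$ and is marked. Hence $W_j(t^*)\le f_j(u)<\gamma_ju$, and \eqref{eq:barrier} persists by continuity.
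\end{itemize}
This contradicts the choice of $t^*$. So $u\le\xi_{m,n}$, and $\sum_jW_j(T_n)\le\sum_jW_j(t^*)\le K\xi_{m,n}<t_{n+1}$. It remains to apply \eqref{eq:drain}.
\end{proof}

\begin{corollary}\label{cor:mean}
We have $\EE\nu<\infty$, and hence $\EE M_k<\infty$ for all $k$.
\end{corollary}

\begin{proof}
Take $m=0$ and $s=s_j=0$. By \eqref{eq:slln}, condition \eqref{eq:cond} holds for all large $n$. So the indices $n$ with $e_n<T_{n+1}$ have lower density at least $q$. After each of them the network starts afresh, so they form a renewal sequence with gaps distributed as $\nu$. The SLLN gives $\EE\nu\le1/q$.
\end{proof}

\section{Principle of a Single Big Jump}
\label{sec:psbj}

Let $A(y)$ be the event that some service time in the first busy period exceeds $y$. By \eqref{eq:wald}, \eqref{eq:hta} and Corollary \ref{cor:mean},
\begin{align}\label{eq:A}
\PP(A(y))\le\sum_{k}\sum_{i\ge1}\PP(M_k\ge i)\,\ol F_k(y)=O(\ol G(y)).
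\end{align}

\begin{proposition}\label{pro:jump}
There is $C>1$ such that $\PP(B>Cy,\,A(y)^c)=o(\ol G(y))$ as $y\to\infty$.
\end{proposition}

\begin{proof}
Put $p(y)=\PP(S_\nu>y)$. We first show that, for some $C>1$,
\begin{align}\label{eq:goodlambda}
\PP(S_\nu>Cy,\,A(y)^c)=o(p(y)).
\end{align}
Fix an admissible $w$, and let $\kappa(y)$ be the least $0$-good $n$ such that $S_n^j\le\gamma_j(T_n-y)$ for all $j$. We have $(\gamma_jT_n-S_n^j)/n\to a(\gamma_j-\rho_j)>0$. So, by Lemma \ref{lem:good} and \eqref{eq:slln}, there is a constant $C_0$ with $\limsup_{y\to\infty}S_{\kappa(y)}/y<C_0$ a.s. Thus
\begin{align*}
\eta_0(y):=\PP(S_{\kappa(y)}>C_0y)\to0 .
\end{align*}

Read the tickets in the reading order, and stop at the first one that takes the accumulated service time above $y$. Let $m$ be its block and $R$ the total service time of the rest of that block. Let ${\cal F}$ be generated by $t_1,\ldots,t_m$ and everything read so far. Then
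\begin{align*}
\{S_\nu>y\}=\{\nu\ge m\}\in{\cal F}.
\end{align*}
Given ${\cal F}$, the variable $R$ is the total service time of a lone customer that follows one of $K+1$ possible links. Hence $\PP(R>y\mid{\cal F})\le\eta_1(y)$ for a non-random function $\eta_1(y)\to0$. Further, $(X_{m+1},X_{m+2},\ldots)$ is a copy of $(X_1,X_2,\ldots)$ independent of ${\cal F}$. Let $\kappa'$ be $\kappa(3y)$ computed from this copy.

On the event $\{\nu\ge m,\,R\le y\}\cap A(y)^c$, we have $S_m\le3y$, so $e_m\le T_m+3y$ by \eqref{eq:drain}. Lemma \ref{lem:barrier} with $s=s_j=T_m+3y$ gives $\nu\le m+\kappa'$, and so $S_\nu\le3y+(S_{m+\kappa'}-S_m)$. With $C=3+3C_0$, conditioning on ${\cal F}$ bounds the left side of \eqref{eq:goodlambda} by $(\eta_1(y)+\eta_0(3y))\,p(y)$. This proves \eqref{eq:goodlambda}.

Now put $\varphi(y)=p(y)/\ol G(y)$. By \eqref{eq:A} and \eqref{eq:goodlambda}, $p(Cy)\le O(\ol G(y))+o(p(y))$. Since $\ol G(y)=O(\ol G(Cy))$ by \eqref{eq:DV}, there are constants $c$ and $y_0>0$ such that
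\begin{align*}
\varphi(Cy)\le c+\tfrac12\varphi(y),\qquad y\ge y_0 .
\end{align*}
The function $\varphi$ is bounded on $[y_0,Cy_0]$, hence on $[y_0,\infty)$ by induction. Thus $p(y)=O(\ol G(y))$, and the claim follows from \eqref{eq:goodlambda} and $B\le S_\nu$.
\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}
\label{sec:completion}

\subsection{The effect of one long service}

Let $B_{k,i}(y)$ be the length of the first busy period when $\sigma_{k,i}$ is replaced by $y$ and everything else is kept.

\begin{proposition}\label{pro:effect}
Almost surely on $\{M_k\ge i\}$, we have $B_{k,i}(y)/y\to\tau_k$ as $y\to\infty$.
\end{proposition}

\begin{proof}
It is enough to consider $B_{k,i}(\sigma_{k,i}+y)$. Let $v$ be the time at which ticket $(k,i)$ is started. Adding $y$ to its service time amounts to keeping the original tickets and letting server $k$ pause during $[v,v+y)$. Let $V(y)\ge v+y$ be the time at which the first busy period then ends. We show that $V(y)/y\to\tau_k$.

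{\it Upper bound.} Fix a rational $\theta>\tau_k$ and take $w$ from Lemma \ref{lem:rates}(a). Then $\gamma_k(\theta-1)>\rho_k\theta$, and $\gamma_j\theta>\rho_j\theta$ for all $j$. Let $n$ be the first $0$-good index with $T_n\ge\theta y$. By Lemma \ref{lem:good} and \eqref{eq:slln},
\begin{align*}
T_n/y\to\theta,\qquad T_{n+1}/y\to\theta,\qquad S_n^j/y\to\rho_j\theta .
\end{align*}
So, for large $y$, Lemma \ref{lem:barrier} applies with $m=0$, $s=0$, $s_k=v+y$ and $s_j=0$ for $j\ne k$. It gives $V(y)<T_{n+1}$. Hence $\limsup V(y)/y\le\tau_k$.

{\it Lower bound.} Let $\theta=\liminf V(y)/y\in[1,\tau_k]$, and let $D_j(y)$ be the number of services completed at station $j$ before time $v+y$. By Lemma \ref{lem:path}(a) and the SLLN, $D_j(y)=O(y)$. Let $y\to\infty$ along a sequence on which $V(y)/y\to\theta$ and $D_j(y)/y\to d_j$ for all $j$. We check the assumptions of Lemma \ref{lem:rates}(b).

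First, $d_k=0$ because $D_k(y)=i-1$. Next, a station has no more departures than arrivals, so the SLLN for the input and the links gives $d\le\alpha+dP$. Finally, by time $v+y$, server $j$ has done at most $\sum_{r\le D_j(y)+1}\sigma_{j,r}=b_jd_jy+o(y)$ units of work. By time $V(y)$, it has done $S_n^j=\rho_j\theta y+o(y)$ units, where now $n$ is defined by $T_n\le V(y)<T_{n+1}$. The difference is at most $V(y)-v-y$, so $b_j(\lambda_j\theta-d_j)\le\theta-1$. Hence $\theta\ge\tau_k$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The mean of $\nu$ is finite by Corollary \ref{cor:mean}. Choose $0<\delta<\min(1/C,u_1,\ldots,u_K)$, with $C$ from Proposition \ref{pro:jump}. Let $\Delta_{k,i}(x)$ be the event that $M_k\ge i$, $\sigma_{k,i}>\delta x$, and exactly one of the inequalities $B>x$ and $\sigma_{k,i}>u_kx$ holds. Then
\begin{align}\label{eq:split}
\{B>x\}\,\triangle\,U(x)\subset\big(\{B>x\}\cap A(\delta x)^c\big)\cup\bigcup_{k,i}\Delta_{k,i}(x).
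\end{align}
The first event on the right has probability $o(\ol G(x))$, by Proposition \ref{pro:jump} and \eqref{eq:DV}.

For $\Delta_{k,i}(x)$, condition on all inter-arrival times, links and service times except $\sigma_{k,i}$. This fixes the event $\{M_k\ge i\}$ and the function $B_{k,i}(\cdot)$, and $B=B_{k,i}(\sigma_{k,i})$. By Proposition \ref{pro:effect}, for each $\varepsilon>0$ and all large $x$, the event $\Delta_{k,i}(x)$ forces
\begin{align*}
(1-\varepsilon)u_kx<\sigma_{k,i}\le(1+\varepsilon)u_kx .
\end{align*}
By \eqref{eq:window}, its conditional probability is therefore $o(\ol G(x))$ a.s. This probability is also at most ${\bf 1}(M_k\ge i)\ol F_k(\delta x)$, where $\ol F_k(\delta x)=O(\ol G(x))$ and $\sum_i\PP(M_k\ge i)<\infty$. Dominated convergence gives $\sum_{k,i}\PP(\Delta_{k,i}(x))=o(\ol G(x))$. So the left side of \eqref{eq:split} has probability $o(\ol G(x))$.

Finally, $U(x)$ is the union of the events $\{M_k\ge i,\,\sigma_{k,i}>u_kx\}$. By \eqref{eq:wald}, they have probabilities $\PP(M_k\ge i)\ol F_k(u_kx)$. Any two of them occur together with probability $O(\ol G(x)^2)$. Use the union bound from above, and Bonferroni's inequality for the events with $i\le i_0$ from below. Letting $x\to\infty$ and then $i_0\to\infty$, we get
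\begin{align*}
\PP(U(x))=\sum_{k=1}^K\EE M_k\,c_k\,\ol G(u_kx)+o(\ol G(x)).
\end{align*}
Here $\EE M_k=\EE\nu\,\EE N_k$. The sum is at least a positive multiple of $\ol G(x)$, since $u_k<1$ and some $c_k>0$. Both assertions of the theorem follow. \qed

\subsection{Example of a two-station network}

Let $K=2$ and $p_{1,1}=p_{2,2}=0$. Then $g_{1,2}/g_{1,1}=p_{1,2}$, and
\begin{align*}
\tau_1=1+\lambda_1\max\left\{\frac{b_1}{1-\rho_1},\ \frac{p_{1,2}b_2}{1-\rho_2}\right\}.
\end{align*}
Since $\lambda_2=\alpha_2+\lambda_1p_{1,2}$, the first term attains the maximum exactly when $1/b_2\ge\alpha_2+p_{1,2}/b_1$. In this case station 2 copes with station 1 working at full speed, and $u_1=1-\rho_1$, as for a single server. Otherwise station 2 is the last to drain. These are the two cases of \cite[Section 6.3]{FMY}.

\section{Prospective generalisations}
\label{sec:general}

Section \ref{sec:upper} and Proposition \ref{pro:effect} use no assumption on the tails beyond finite means. Proposition \ref{pro:jump} uses only \eqref{eq:DV}. The full force of \eqref{eq:IRV} is needed once, to absorb the error $o(y)$ in Proposition \ref{pro:effect}. The square-root insensitive case raised in \cite{FMY} would require a finer error bound and a substitute for the two-scale recursion, and we do not treat it here.

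\appendix

\section{Two properties of ${\cal IRV}$ distributions}
\label{app:IRV}

By \eqref{eq:IRV}, there is $y>1$ with $\ol G(yx)\ge\ol G(x)/2$ for all large $x$. Iterating, we get
\begin{align}\label{eq:DV}
\ol G(cx)=O(\ol G(x))\quad\text{for each }c>0 .
\end{align}
So \eqref{eq:hta} implies $\ol F_k(cx)=c_k\ol G(cx)+o(\ol G(x))$. Applying \eqref{eq:IRV} with $y=(1+\varepsilon)/(1-\varepsilon)$, and \eqref{eq:DV} once more, we obtain for each $c>0$
\begin{align}\label{eq:window}
\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}\frac{\ol F_k((1-\varepsilon)cx)-\ol F_k((1+\varepsilon)cx)}{\ol G(x)}=0 .
\end{align}

\section{The coefficients $u_k$ and the fluid network}
\label{app:fluid}

This appendix is needed only for the comparison with \cite{FMY}. In Section 6 and Appendix E of that paper, $u_k=1/\tau^{(k)}$, where $\tau^{(k)}$ is the draining time of a fluid network that starts empty and has server $k$ frozen for one unit of time.

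In that network, the cumulative outputs $D_j(t)$ are continuous, piecewise linear and non-decreasing, with $D(0)=0$. The fluid levels are
\begin{align*}
Q(t)=\alpha t-D(t)(I-P)\ge0 .
\end{align*}
We have $D_k=0$ on $[0,1]$. Apart from this, the right derivative of $D_j$ is at most $1/b_j$, with equality when $Q_j(t)>0$. Finally, $\tau^{(k)}=\inf\{t\ge1:Q(t)=0\}$.

\begin{lemma}
Under \eqref{eq:stab}, $\tau^{(k)}=\tau_k$.
\end{lemma}

\begin{proof}
If $Q(\theta)=0$ and $\theta\ge1$, then $D(\theta)=\lambda\theta$. So $d=D(1)$ satisfies the assumptions of Lemma \ref{lem:rates}(b), and $\theta\ge\tau_k$.

Conversely, let $\theta>\tau_k$ and take $w$ from Lemma \ref{lem:rates}(a). The vector $r(t)=\lambda\theta-D(t)$ satisfies
\begin{align*}
r(t)=Q(t)+\alpha(\theta-t)+r(t)P .
\end{align*}
The inequality $r(t)\le w(\theta-t)$ holds at $t=0$. Let $t^*$ be the last time in $[0,\theta]$ at which it holds, and suppose that $t^*<\theta$. Its $k$'th coordinate holds throughout $[0,1]$, since $r_k(t)=\lambda_k\theta<w_k(\theta-1)$ there. Consider a station $j$ that is not frozen at $t^*$. If $Q_j(t^*)>0$, then $r_j$ decreases at rate $1/b_j>w_j$. If $Q_j(t^*)=0$, then $r_j(t^*)\le(\alpha+wP)_j(\theta-t^*)<w_j(\theta-t^*)$. So the inequality persists after $t^*$, a contradiction. Hence $Q(\theta)\Gamma=r(\theta)\le0$, which gives $Q(\theta)=0$.
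\end{proof}

\begin{thebibliography}{99}

\bibitem{BF94} F.~Baccelli and S.~Foss (1994). Ergodicity of Jackson-type queueing networks. {\it Queueing Systems} {\bf 17}, 5--72.

\bibitem{BF04} F.~Baccelli and S.~Foss (2004). Moments and tails in monotone-separable stochastic networks. {\it Ann. Appl. Probab.} {\bf 14}, 612--650.

\bibitem{BFL} F.~Baccelli, S.~Foss and M.~Lelarge (2005). Tails in generalized Jackson networks with subexponential service-time distributions. {\it J. Appl. Probab.} {\bf 42}, 513--530.

\bibitem{BG} D.~L.~Burkholder and R.~F.~Gundy (1970). Extrapolation and interpolation of quasi-linear operators on martingales. {\it Acta Math.} {\bf 124}, 249--304.

\bibitem{CTK} C.-S.~Chang, J.~A.~Thomas and S.-H.~Kiang (1994). On the stability of open networks: a unified approach by stochastic dominance. {\it Queueing Systems} {\bf 15}, 239--260.

\bibitem{CM} H.~Chen and A.~Mandelbaum (1991). Discrete flow networks: bottleneck analysis and fluid approximations. {\it Math. Oper. Res.} {\bf 16}, 408--446.

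\bibitem{Dai} J.~G.~Dai (1995). On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. {\it Ann. Appl. Probab.} {\bf 5}, 49--77.

\bibitem{dMT} A.~De Meyer and J.~L.~Teugels (1980). On the asymptotic behaviour of the distributions of the busy period and service time in M/G/1. {\it J. Appl. Probab.} {\bf 17}, 802--813.

\bibitem{DFK} D.~Denisov, S.~Foss and D.~Korshunov (2010). Asymptotics of randomly stopped sums in the presence of heavy tails. {\it Bernoulli} {\bf 16}, 971--994.

\bibitem{FM} S.~Foss and M.~Miyazawa (2018). Customer sojourn time in GI/GI/1 feedback queue in the presence of heavy tails. {\it J. Stat. Phys.} {\bf 173}, 1195--1226.

\bibitem{FMY} S.~Foss, M.~Miyazawa and L.~Yuan (2025). Heavy-tail asymptotics for the length of a busy period in a Generalised Jackson Network. arXiv:2506.23310.

\bibitem{HR} J.~M.~Harrison and M.~I.~Reiman (1981). Reflected Brownian motion on an orthant. {\it Ann. Probab.} {\bf 9}, 302--308.

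\bibitem{JM} P.~Jelenkovi\'c and P.~Mom\v{c}ilovi\'c (2004). Large deviations of square root insensitive random sums. {\it Math. Oper. Res.} {\bf 29}, 398--406.

\bibitem{Lelarge} M.~Lelarge (2005). Fluid limit of generalized Jackson queueing networks with stationary and ergodic arrivals and service times. {\it J. Appl. Probab.} {\bf 42}, 491--512.

\bibitem{Loynes} R.~M.~Loynes (1962). The stability of a queue with non-independent inter-arrival and service times. {\it Proc. Cambridge Philos. Soc.} {\bf 58}, 497--520.

\bibitem{Miyazawa} M.~Miyazawa (2011). Light tail asymptotics in multidimensional reflecting processes for queueing networks. {\it TOP} {\bf 19}, 233--299.

\bibitem{Prabhu} N.~U.~Prabhu (1998). {\it Stochastic Storage Processes}, 2nd edition. Springer, New York.

\bibitem{Puh} A.~Puhalskii (2025). On tightness and exponential tightness in generalised Jackson networks. arXiv:2511.00873.

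\bibitem{Zwart} A.~P.~Zwart (2001). Tail asymptotics for the busy period in the GI/G/1 queue. {\it Math. Oper. Res.} {\bf 26}, 485--493.

\end{thebibliography}

\end{document}
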